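\documentclass[12pt]{article}
\usepackage[text={15cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Game dynamics and correlated equilibria:\\ elimination from almost all initial conditions}
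\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an open set of symmetric $6\times 6$ games with a unique \emph{correlated} equilibrium in which, from almost every initial condition, the replicator dynamics and the best-reply dynamics both eliminate every strategy used in this equilibrium. No smaller game has this property. The construction extends to nondegenerate smooth monotone dynamics and, for Nash equilibria, to the two-population replicator dynamics.
\end{abstract}

\section{Introduction}

Game dynamics may cycle instead of converging to a Nash equilibrium (Shapley, 1964; Zeeman, 1980; Gaunersdorfer and Hofbauer, 1995; see Biggar and Papadimitriou, 2026, for recent results on the local stability of cycles). One might still expect them to keep alive some of the strategies used in equilibrium, especially for a permissive notion such as correlated equilibrium, which several adaptive procedures approach on average (Hart, 2005). Viossat (2007, 2008a) showed that this may fail. In his $4\times4$ games, many dynamics eliminate the only strategy used in correlated equilibrium, from an open set of initial conditions. But the equilibrium of these games is strict, so it attracts an open set as well.

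Elimination from \emph{almost all} initial conditions was obtained by Viossat (2012), for the strategies used in Nash equilibrium. He gave an open set of $6\times 6$ games for the best-reply dynamics (BR), and a $7\times7$ game for the replicator dynamics (REP). These games have several correlated equilibria, and he asked whether the same phenomenon can occur for the strategies used in correlated equilibrium. His proof for REP relies on equalities between payoffs; he conjectured that REP also admits an open set of examples, and an example with six strategies. Our main result answers the question and provides such examples, with the same games for both dynamics.

\begin{thm}\label{thm:main}
There is a nonempty open set of symmetric $6\times 6$ games with the following properties.
\begin{itemize}
\item[(i)] The game has a unique correlated equilibrium. It is a symmetric Nash equilibrium $(\bn,\bn)$, and the support of $\bn$ is $\{1,2,3\}$.
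\item[(ii)] Every solution of \emph{(BR)} starting outside a certain affine subspace of codimension two eliminates strategies $1$, $2$ and $3$.
\item[(iii)] Every interior solution of \emph{(REP)} starting outside the stable manifold of $\bn$, which has codimension two, eliminates strategies $1$, $2$ and $3$.
\end{itemize}
\end{thm}

An informal count in Viossat (2012) suggests that at least five strategies are needed. The exact number is six, even if only Nash equilibria are considered.

\begin{thm}\label{thm:five}
Consider a symmetric game with at most five strategies. There is a nonempty open set of initial conditions from which \emph{(REP)} does not eliminate all strategies used in Nash equilibrium. The same holds for every solution of \emph{(BR)} from such a set, if the game has finitely many symmetric Nash equilibria.
\end{thm}

Viossat (2012) also conjectured that almost global elimination occurs for many other dynamics, including multi-population ones. We prove this for all nondegenerate smooth imitation dynamics that are monotone or sign-preserving, again with a unique correlated equilibrium (Proposition~\ref{prop:mon}). We prove it for the two-population replicator dynamics with a unique Nash equilibrium (Proposition~\ref{prop:two}). Both results hold on open sets of $6\times6$ games.

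As in Viossat (2012), our main example contains two Rock-Paper-Scissors games. The difference is that they are the same game played at two scales, the smaller of which earns a bonus. The bonus forces every correlated equilibrium onto the small scale. The dynamics spiral outwards at both scales, until the bonus no longer matters. Since the two cycles turn together, a single function measures the progress of a solution, and there is no need to follow its passages from one cycle to the other. This is why the proof survives perturbations. Adding a rewarded mixed strategy to Rock-Paper-Scissors is a known device (Dekel and Scotchmer, 1992; Viossat, 2007). Here three such strategies are added, and they form an unstable cycle of their own.

Section~\ref{sec:BR} introduces the game and treats the best-reply dynamics. Section~\ref{sec:REP} treats the replicator dynamics and its variants. Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}, and Section~\ref{sec:disc} lists what remains open. Uniqueness of equilibria is established in Appendix~\ref{app:unique}, and the two-population result in Appendix~\ref{app:two}.

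\medskip
\noindent\emph{Notation and definitions.} A symmetric two-player game is given by a set $I=\{1,\dots,N\}$ of pure strategies and a matrix $\bU=(u_{sr})$, where $u_{sr}$ is the payoff of $s$ against $r$. We write $S_N$ for the simplex of mixed strategies, $\be_s$ for its vertices, and $\one$ for a vector of ones. The Euclidean norm of a vector is $|\cdot|$, and $\|\cdot\|$ is the largest absolute value of an entry of a matrix. ``Open'', ``almost all'' and ``codimension'' refer to the affine hull of the state space.

The replicator dynamics (Taylor and Jonker, 1978) and the best-reply dynamics (Gilboa and Matsui, 1991) are
\begin{equation}\tag{REP}
\dot x_s=x_s\left[(\bU\bx)_s-\bx\cdot\bU\bx\right],
\end{equation}
\begin{equation}\tag{BR}
\dot\bx\in BR(\bx)-\bx,
\end{equation}
where $BR(\bx)$ is the set of mixed best-replies to $\bx$. Solutions of (BR) are absolutely continuous and satisfy the inclusion at almost all times; several may start from the same point. A solution is \emph{interior} if all its coordinates are positive. It \emph{eliminates} strategy $s$ if $x_s(t)\to0$ as $t\to+\infty$. Its \emph{limit set} is the set of its accumulation points as $t\to+\infty$.

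A \emph{correlated equilibrium} (Aumann, 1974) is a probability distribution $\sigma$ on $I\times I$, not necessarily symmetric, such that for all $s$ and $k$ in $I$,
\begin{equation}\label{eq:CE}
\sum_r\sigma(s,r)(u_{kr}-u_{sr})\le0
\quad\text{and}\quad
\sum_r\sigma(r,s)(u_{kr}-u_{sr})\le0 .
\end{equation}
A Nash equilibrium is identified with the product distribution it induces, which is a correlated equilibrium. A strategy is \emph{used} in Nash (or correlated) equilibrium if some player plays it with positive probability in some such equilibrium. We call $\bx$ a \emph{symmetric equilibrium} if $(\bx,\bx)$ is a Nash equilibrium.

\section{Best-reply dynamics}\label{sec:BR}

\subsection{Rock-Paper-Scissors at two scales}

Let $A=\{1,2,3\}$ and $B=\{4,5,6\}$. The indices $i,j$ range over $A$ and are counted modulo $3$. We write $i'$ for the $i$-th element of $B$, and say that $i$ and $i'$ have \emph{type} $i$. Let $F$ be the face of $S_6$ spanned by $\be_1,\be_2,\be_3$, and $\bn_0$ its center. Let $E=\{\bh\in\R^3:\one\cdot\bh=0\}$, which we also view as the tangent plane of $F$, and let $P$ be the orthogonal projection of $\R^3$ onto $E$.

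Given a $3\times3$ matrix $\bR$ whose rows and columns sum to zero, and a bonus $c>0$, put
\[
\bU(\bR,c)=\left(\begin{array}{c|c}\bR+c\one\one^\top&2\bR+c\one\one^\top\\ \hline 2\bR&4\bR\end{array}\right).
\]
Apart from the bonus, playing $i$ is equivalent to playing $i'$ with probability $1/2$ and a uniformly drawn element of $B$ with probability $1/2$. For $\bx\in S_6$, define $\bz=\bz(\bx)\in\R^3$ and $\mu$ by
\[
z_i=x_i+2x_{i'},\qquad \mu=x_4+x_5+x_6,
\]
so that $z_1+z_2+z_3=1+\mu$. For $\bU=\bU(\bR,c)$ we have
\begin{equation}\label{eq:pay}
(\bU\bx)_i=(\bR\bz)_i+c,\qquad(\bU\bx)_{i'}=2(\bR\bz)_i,\qquad \bx\cdot\bU\bx=\bz\cdot\bR\bz+c(1-\mu).
\end{equation}
The coordinates of $\bR\bz$ sum to zero. Hence, if every coordinate of $\bpi\in\R^6$ is within $\delta$ of the same coordinate of $\bU(\bR,c)\bx$, and $m=(\pi_1+\pi_2+\pi_3)/3$, then
\begin{equation}\label{eq:key}
|m-c|\le\delta\qquad\text{and}\qquad|2\pi_i-\pi_{i'}-2c|\le3\delta\quad\text{for all } i\in A.
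\end{equation}

\subsection{A $6\times6$ game}

Take $c=1$ and the Rock-Paper-Scissors game
\[
\bR=\begin{pmatrix}8&-24&16\\16&8&-24\\-24&16&8\end{pmatrix}.
\]
This gives
\begin{equation}\label{eq:game}
\bU_0=\bU(\bR,1)=\left(\begin{array}{rrr|rrr}
9&-23&17&17&-47&33\\
17&9&-23&33&17&-47\\
-23&17&9&-47&33&17\\ \hline
16&-48&32&32&-96&64\\
32&16&-48&64&32&-96\\
-48&32&16&-96&64&32
\end{array}\right).
\end{equation}
Since $\bR+\bR^\top=24\,\mathrm{Id}-8\one\one^\top$,
\begin{equation}\label{eq:quad}
\bz\cdot\bR\bz=12|P\bz|^2\qquad\text{for all }\bz\in\R^3.
\end{equation}
It follows that the mean payoff is high whenever one type is rare.

\begin{lem}\label{lm:mean}
Let $\bx\in S_6$ and $i\in A$. If $z_i=0$, then $\bx\cdot\bU_0\bx\ge3$. If $z_i\le1/30$, then $\bx\cdot\bU_0\bx\ge2.62$.
\end{lem}
\begin{proof}
Every $\bh\in E$ satisfies $|\bh|^2\ge\frac32h_i^2$. Taking $\bh=P\bz$ and using (\ref{eq:pay}) and (\ref{eq:quad}), we get $\bx\cdot\bU_0\bx\ge2(1+\mu-3z_i)^2+1-\mu$. For $z_i\le1/30$ the right-hand side increases with $\mu$, so it is at least $2(1-3z_i)^2+1$.
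\end{proof}

It will be useful to allow nonlinear perturbations of the payoffs. Until Section~\ref{sec:twopop}, let $\delta=1/20$. Call a map $\bpi$ with values in $\R^6$ \emph{admissible} if it is $C^1$ on a neighborhood of $S_6$ and $\bd(\bx)=\bpi(\bx)-\bU_0\bx$ satisfies
\[
\max_s|d_s(\bx)|\le\delta\quad\text{and}\quad|\bd(\bx)-\bd(\by)|\le|\bx-\by|\qquad\text{for all }\bx,\by\in S_6 .
\]
In particular, $\bx\mapsto\bU\bx$ is admissible if $\|\bU-\bU_0\|\le\delta$.

\begin{lem}\label{lm:n}
If $\bpi$ is admissible, there is a point $\bn$ in the relative interior of $F$ such that
\begin{equation}\label{eq:n}
\pi_1(\bn)=\pi_2(\bn)=\pi_3(\bn)>\max_{s\in B}\pi_s(\bn).
\end{equation}
Moreover, for all $\bx\in F$,
\begin{equation}\label{eq:repel}
(\bx-\bn)\cdot\bpi(\bx)=(\bx-\bn)\cdot\big(\bpi(\bx)-\bpi(\bn)\big)\ge11|\bx-\bn|^2 .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eq:quad}), $\bR$ restricts to an automorphism of $E$ whose inverse has norm at most $1/12$. Let $\bd_A=(d_1,d_2,d_3)$. The map $\bh\mapsto-\bR^{-1}P\bd_A(\bn_0+\bh)$ sends the disc $\{\bh\in E:|\bh|\le\delta\}$ into itself, so it has a fixed point $\bh$. Let $\bn=\bn_0+\bh$. Since $\bR\bh+P\bd_A(\bn)=0$, the first three payoffs at $\bn$ are equal. They are at least $1-\delta$ by (\ref{eq:key}). Also $(\bR\bh)_i\le2\delta$, so $\pi_{i'}(\bn)\le5\delta<1-\delta$. This proves (\ref{eq:n}), and with it the equality in (\ref{eq:repel}). The inequality follows from (\ref{eq:quad}) and the Lipschitz bound on $\bd$.
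\end{proof}

\begin{prop}\label{prop:unique}
Every game $\bU$ close enough to $\bU_0$ has a unique correlated equilibrium, namely the Nash equilibrium $(\bn,\bn)$ given by Lemma~\ref{lm:n}.
\end{prop}
\begin{proof}
See Appendix~\ref{app:unique}.
\end{proof}

This is part (i) of Theorem~\ref{thm:main}. The next result gives part (ii). Its proof uses the best-reply payoff as a Lyapunov function, as in Gaunersdorfer and Hofbauer (1995) and Hofbauer (1995).

\begin{prop}\label{prop:BR}
Let $\|\bU-\bU_0\|\le1/20$. The equations $(\bU\bx)_1=(\bU\bx)_2=(\bU\bx)_3$ define an affine subspace of codimension two. Every solution of \emph{(BR)} starting outside it satisfies $x_i(t)\le e^{2-t}$ for all $i\in A$ and $t\ge0$.
\end{prop}
\begin{proof}
By (\ref{eq:repel}), $\bh\cdot\bU\bh>0$ for all nonzero $\bh\in E$. So the two payoff differences are linearly independent on $E$, which proves the first assertion. Write $\pi_s=(\bU\bx)_s$ and
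\[
V(\bx)=\max_s\pi_s,\qquad m(\bx)=\frac{\pi_1+\pi_2+\pi_3}{3},\qquad W=V-m .
\]
Then $W\ge0$, and $W>0$ outside the subspace.

\begin{cl}\label{cl:type}
If $W(\bx)>0$, there is a type $i$ such that neither $i$ nor $i'$ is a best-reply to $\bx$.
\end{cl}
\begin{proof}
Suppose that every type contains a best-reply. Some $i$ has $(\bR\bz)_i\le0$, and both strategies of this type earn at most $1+\delta$. Thus $V\le1+\delta$. For every $j$, the inequality $\pi_j\le V$ then gives $(\bR\bz)_j\le2\delta$, whence $\pi_{j'}\le5\delta<1-\delta\le m\le V$. The pure best-replies are therefore $1$, $2$ and $3$, and $W(\bx)=0$.
\end{proof}

Fix a solution. For almost every $t>0$, both $\bx$ and $V(\bx)$ are differentiable at $t$, and $\dot\bx=\bb-\bx$ with $\bb\in BR(\bx)$. If $b_s>0$, the nonnegative function $V-\pi_s$ vanishes at time $t$, so $\dot V=\dot\pi_s=(\bU\bb)_s-V$. Averaging with the weights $b_s$ gives $\dot V=\bb\cdot\bU\bb-V$. Hence
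\[
\dot W=\bb\cdot\bU\bb-m(\bb)-W .
\]
If $W>0$, Claim~\ref{cl:type} shows that $z_i(\bb)=0$ for some $i$. By Lemma~\ref{lm:mean} and (\ref{eq:key}), we then have $\dot W\ge(3-\delta)-(1+\delta)-W=1.9-W$. Consequently, if $W$ is initially positive, it remains positive and is at least $1.9(1-e^{-t})$ at time $t$.

For $t\ge2$, this yields $W\ge1.5$ and $V=W+m\ge2.45$. But if some $i\in A$ is a best-reply, then by (\ref{eq:key}),
\[
V\le2\pi_i-\pi_{i'}\le2+3\delta=2.15 .
\]
So $\dot x_i=-x_i$ for all $i\in A$ and almost all $t\ge2$.
\end{proof}

\section{Replicator dynamics}\label{sec:REP}

\subsection{A single population}

We prove part (iii) of Theorem~\ref{thm:main} for all admissible payoffs. Let
\[
\Gamma=\{\bx\in S_6:\ x_1=x_2=x_3=0\text{ and }x_4x_5x_6=0\}.
\]

\begin{prop}\label{prop:REP}
Let $\bpi$ be admissible and $\bn$ as in Lemma~\ref{lm:n}. Consider the dynamics
\begin{equation}\label{eq:genrep}
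\dot x_s=x_s\left[\pi_s(\bx)-\bx\cdot\bpi(\bx)\right].
\end{equation}
Every interior solution converges either to $\bn$, or to $\Gamma$ with $x_1+x_2+x_3=O(e^{-3t/20})$. The point $\bn$ is a hyperbolic rest point whose stable manifold has codimension two. In particular, almost all solutions eliminate strategies $1$, $2$ and $3$.
\end{prop}
\begin{proof}
For interior $\bx$, let
\begin{equation}\label{eq:HG}
H=-\frac13\ln(x_1x_2x_3),\qquad G_i=\ln\frac{x_i^2}{x_{i'}}+H .
\end{equation}
The first function is the classical one for Rock-Paper-Scissors (Hofbauer and Sigmund, 1998). The others tie the two scales together, through
\begin{equation}\label{eq:link}
x_{i'}=x_i^2\,e^{H-G_i}.
\end{equation}
Along an interior solution, with $m=(\pi_1+\pi_2+\pi_3)/3$,
\[
\dot H=\bx\cdot\bpi-m,\qquad\dot G_i=2\pi_i-\pi_{i'}-m .
\]
By (\ref{eq:key}), $4/5\le\dot G_i\le6/5$. So there is a time $T$ after which $G_1$, $G_2$ and $G_3$ are nonnegative.

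\begin{cl}\label{cl:H}
If $t\ge T$ and $H(t)\ge5$, then $\dot H(t)>3/2$.
\end{cl}
\begin{proof}
Let $x_j$ be the smallest of $x_1,x_2,x_3$. Then $x_j\le e^{-H}$, and by (\ref{eq:link}),
\begin{equation}\label{eq:rare}
x_{j'}\le e^{-H}.
\end{equation}
Thus $z_j\le3e^{-5}<1/30$. By Lemma~\ref{lm:mean} and (\ref{eq:key}), $\dot H\ge(2.62-\delta)-(1+\delta)=1.52$.
\end{proof}

\emph{Case 1: $H(t_0)\ge5$ for some $t_0\ge T$.} By Claim~\ref{cl:H}, $H$ stays above $5$ and $\dot H>3/2$ from then on. By (\ref{eq:link}),
\[
x_i^2\le e^{G_i-H}=O(e^{-3t/10})\qquad\text{for all }i\in A.
\]
By (\ref{eq:rare}), $x_4x_5x_6\to0$. So the solution converges to $\Gamma$.

\emph{Case 2: $H(t)<5$ for all $t\ge T$.} Then $x_i\ge e^{-15}$, and $x_{i'}\le e^{5-G_i}\to0$. The limit set $\Lambda$ is therefore a compact invariant subset of the relative interior of $F$. There, the function $L(\bx)=\sum_{i\in A}n_i\ln(n_i/x_i)$ vanishes at $\bn$ and is positive elsewhere. By (\ref{eq:repel}),
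\[
\dot L=(\bx-\bn)\cdot\bpi(\bx)\ge11|\bx-\bn|^2 .
\]
At a point where $L$ attains its maximum over $\Lambda$, invariance gives $\dot L=0$. This point is thus $\bn$, so $L=0$ on $\Lambda$ and $\Lambda=\{\bn\}$.

It remains to linearize (\ref{eq:genrep}) at $\bn$. The Jacobian $\mathbf D$ leaves $E$ invariant. Its three eigenvalues transverse to $E$ are $\pi_s(\bn)-\bn\cdot\bpi(\bn)$ for $s\in B$, and they are negative by (\ref{eq:n}). For $\bh\in E$, we have $(\mathbf D\bh)_i=n_i[(D\bpi(\bn)\bh)_i-\beta]$ with $\beta$ independent of $i$. Using (\ref{eq:repel}), we obtain
\[
\sum_{i\in A}\frac{h_i(\mathbf D\bh)_i}{n_i}=\bh\cdot D\bpi(\bn)\bh\ge11|\bh|^2 .
\]
So both eigenvalues in $E$ have positive real part. By the stable manifold theorem, every solution converging to $\bn$ eventually lies in a fixed $C^1$ disc of dimension three. The interior initial conditions of such solutions are contained in the images of this disc under the flow at times $-1,-2,\dots$. They form a null set in the five-dimensional simplex.
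\end{proof}

Propositions~\ref{prop:unique}, \ref{prop:BR} and \ref{prop:REP} together prove Theorem~\ref{thm:main}.

\subsection{Other imitation dynamics}

Consider dynamics of the form
\begin{equation}\label{eq:imit}
\dot x_s=x_s\,g_s(\bx,\bU\bx),
\end{equation}
where $\bg$ is $C^2$ on a neighborhood of $S_6\times\R^6$ and $\bx\cdot\bg(\bx,\bv)=0$ on $S_6\times\R^6$. The dynamics is \emph{monotone} if $g_s(\bx,\bv)-g_r(\bx,\bv)$ always has the sign of $v_s-v_r$. It is \emph{sign-preserving} if $g_s(\bx,\bv)$ always has the sign of $v_s-\bx\cdot\bv$. We call it \emph{nondegenerate} if there is a payoff level $p\in\R$ such that $D_\bv\bg(\bx,p\one)\ne0$ for all $\bx\in S_6$.

For instance, the payoff functional dynamics $g_s=f(v_s)-\sum_rx_rf(v_r)$ is monotone and nondegenerate for every strictly increasing $C^2$ function $f$. So is $g_s=\sum_rx_r\psi(v_s-v_r)$, if $\psi$ is odd, strictly increasing and $C^2$ with $\psi'(0)>0$.

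\begin{prop}\label{prop:mon}
Let (\ref{eq:imit}) be nondegenerate, and monotone or sign-preserving. There is a nonempty open set of symmetric $6\times6$ games that have a unique correlated equilibrium, with support $A\times A$, and in which almost all solutions of (\ref{eq:imit}) eliminate strategies $1$, $2$ and $3$.
\end{prop}

The proof uses games with small payoff differences, in which (\ref{eq:imit}) is close to the replicator dynamics on the whole simplex. The next lemma adapts a known fact about linearizations at equilibria (Cressman, 1997; Hofbauer and Sigmund, 1998).

\begin{lem}\label{lm:weak}
Under the assumptions of Proposition~\ref{prop:mon}, for all $\bx\in S_6$ and $\bv\in\R^6$,
\[
\bg(\bx,p\one)=0\qquad\text{and}\qquad D_\bv\bg(\bx,p\one)\,\bv=k(\bx)\big[\bv-(\bx\cdot\bv)\one\big],
\]
where $k(\bx)=\frac{\partial(g_1-g_2)}{\partial v_1}(\bx,p\one)$ is $C^1$ and positive.
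\end{lem}
\begin{proof}
The first equality follows from the sign conditions and $\bx\cdot\bg=0$. Let $\bx$ be interior and let $\ell_s$ be the linear form $D_\bv g_s(\bx,p\one)$. Then $\sum_sx_s\ell_s=0$. Note that a linear form which is nonnegative on an open half-space $\{\ell>0\}$ is a nonnegative multiple of $\ell$.

In the monotone case, this gives $\ell_s(\bv)-\ell_r(\bv)=k_{sr}(v_s-v_r)$ with $k_{sr}\ge0$. Summing around any three distinct indices shows that all the $k_{sr}$ have a common value $k$. Hence $\ell_s(\bv)=\sum_rx_r(\ell_s(\bv)-\ell_r(\bv))=k(v_s-\bx\cdot\bv)$.

In the sign-preserving case, $\ell_s(\bv)=k_s(v_s-\bx\cdot\bv)$ with $k_s\ge0$. The coefficient of $v_s$ in $\sum_rx_r\ell_r(\bv)$ is $x_s(k_s-\sum_rx_rk_r)$. It vanishes, so all the $k_s$ are equal.

The formula extends to the boundary by continuity, and $k>0$ by nondegeneracy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mon}]
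For $\eta\ge0$ and a matrix $\bU$, let
\[
\bpi(\bx)=\frac1{k(\bx)}\int_0^1D_\bv\bg(\bx,p\one+\theta\eta\bU\bx)\,\bU\bx\,d\theta+(\bx\cdot\bU\bx)\one .
\]
This map is $C^1$ near $S_6$. It depends continuously on $(\eta,\bU)$, together with its derivative, uniformly on $S_6$. By Lemma~\ref{lm:weak}, it equals $\bU_0\bx$ on $S_6$ when $(\eta,\bU)=(0,\bU_0)$. So it is admissible for all small $\eta$ and all $\bU$ near $\bU_0$.

For $\eta>0$ and $\bx\in S_6$, the integral equals $\bg(\bx,p\one+\eta\bU\bx)/\eta$. Therefore, in the game $p\one\one^\top+\eta\bU$, equation (\ref{eq:imit}) reads
\[
\dot x_s=\eta\,k(\bx)\,x_s\left[\pi_s(\bx)-\bx\cdot\bpi(\bx)\right].
\]
This is (\ref{eq:genrep}) up to a change of speed which is bounded and bounded away from zero, so Proposition~\ref{prop:REP} applies. Finally, the game $p\one\one^\top+\eta\bU$ has the same correlated equilibria as $\bU$, and Proposition~\ref{prop:unique} applies.
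\end{proof}

\subsection{Two populations}\label{sec:twopop}

Now let two populations, with states $\bx,\by\in S_6$, play a bimatrix game $(\bU,\bU')$. Each matrix gives the payoffs of one population, whose own strategies index the rows. The replicator dynamics is
\begin{equation}\label{eq:rep2}
\dot x_s=x_s\left[(\bU\by)_s-\bx\cdot\bU\by\right],\qquad
\dot y_s=y_s\left[(\bU'\bx)_s-\by\cdot\bU'\bx\right].
\end{equation}
The two-scale construction still works, with a base game of the kind introduced by Shapley (1964). Let
\begin{equation}\label{eq:game2}
\bR_1=\begin{pmatrix}-3&1&2\\2&-3&1\\1&2&-3\end{pmatrix},\qquad c=\frac1{2000},\qquad\bU_1=\bU(\bR_1,c).
\end{equation}

\begin{prop}\label{prop:two}
Every bimatrix game close enough to $(\bU_1,\bU_1)$, symmetric or not, has a unique Nash equilibrium, and its support is $A\times A$. For almost every initial condition, the solution of (\ref{eq:rep2}) eliminates strategies $1$, $2$ and $3$ in both populations.
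\end{prop}
\begin{proof}
See Appendix~\ref{app:unique} for uniqueness and Appendix~\ref{app:two} for the dynamics.
\end{proof}

\section{Games with at most five strategies}\label{sec:five}

Fix a symmetric game $\bU$, and let $J$ be the set of strategies used in Nash equilibrium. If $N\le5$, then $I\setminus J$ or $J$ has at most two elements. We treat these two situations in turn.

\begin{lem}\label{lm:out}
If $I\setminus J$ has at most two elements, then no interior solution of \emph{(REP)} and no solution of \emph{(BR)} eliminates all strategies in $J$.
\end{lem}
\begin{proof}
Suppose that some solution does. Its limit set $\Lambda$ is a compact connected subset of the vertex or edge spanned by $I\setminus J$. So $\Lambda$ is a point or a segment. Choose $\bxi\in\Lambda$, in the relative interior of $\Lambda$ if it is a segment. All strategies outside $\supp\bxi$ are eliminated.

\emph{Case 1: the dynamics is (REP).} Let $\mathbf X(t)=\frac1t\int_0^t\bx$. Choose $t_n\to+\infty$ such that $\bx(t_n)\to\bxi$ and $\mathbf X(t_n)$ converges to some $\mathbf X$. Then $\supp\mathbf X\subset\supp\bxi$. For $s\in\supp\bxi$ and $r\in I$,
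\[
(\bU\mathbf X)_r-(\bU\mathbf X)_s=\lim_n\frac1{t_n}\ln\frac{x_r(t_n)}{x_s(t_n)}\le0 .
\]
So $\mathbf X$ is a symmetric equilibrium with support outside $J$, a contradiction.

\emph{Case 2: the dynamics is (BR).} As $\bxi$ is not a symmetric equilibrium, some $s\in\supp\bxi$ is not a best-reply to any point in a neighborhood of $\bxi$. In this neighborhood, $\dot x_s=-x_s$. If $\Lambda=\{\bxi\}$, this gives $x_s\to0$, which contradicts $\xi_s>0$. If $\Lambda$ is a segment, then for large $t$ the solution is in this neighborhood whenever $x_s(t)$ is close to $\xi_s$. So $x_s$ eventually cannot cross the level $\xi_s$ upwards. This is impossible, since $\Lambda$ has points on both sides of this level.
\end{proof}

Suppose now that $J$ has at most two elements. We look for a stable equilibrium. Let $\bU^\eps$ be the game obtained by adding $\eps$ to the rows of $\bU$ outside $J$. The next lemma, valid for any $J$, is in the spirit of the results of Jansen (1981) and Norde (1999) on quasi-strict equilibria.

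\begin{lem}\label{lm:bonus}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, every symmetric equilibrium of $\bU^\eps$ has support in $J$. It is then a symmetric equilibrium of $\bU$, against which all strategies outside $J$ earn at least $\eps$ less than the equilibrium payoff.
\end{lem}
\begin{proof}
Otherwise, there are $\eps_n\to0$ and symmetric equilibria $\bx^n$ of $\bU^{\eps_n}$, with a common support $K\not\subset J$, converging to some $\bx^*$. Passing to the limit, every strategy in $K$ is a best-reply to $\bx^*$ in $\bU$. As $\supp\bx^*\subset K$, the point $\bx^*$ is a symmetric equilibrium of $\bU$, so $\supp\bx^*\subset K\cap J$. The strategies in $K\cap J$ are best-replies to $\bx^n$ in $\bU^{\eps_n}$ without receiving the bonus. Hence they are best-replies to $\bx^n$ in $\bU$ too. Thus $(\bx^n,\bx^*)$ is a Nash equilibrium of $\bU$, and $K\subset J$, a contradiction. The second assertion is immediate.
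\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lm:out}, we may assume that $J$ has at most two elements. It suffices to find a Lyapunov stable symmetric equilibrium. A strict symmetric equilibrium is stable under both dynamics, so assume there is none. Let $\bp$ be a symmetric equilibrium of $\bU^{\eps_0}$. By Lemma~\ref{lm:bonus}, $J$ cannot be a singleton; say $J=\{1,2\}$. Put
\[
\varphi(\bx)=(\bU\bx)_1-(\bU\bx)_2,\qquad\kappa=\varphi(\be_1)-\varphi(\be_2),\qquad\nu=\sum_{s\notin J}x_s .
\]
Every symmetric equilibrium of $\bU^\eps$ with $0<\eps\le\eps_0$ lies on the edge $[\be_1,\be_2]$. It is a zero of $\varphi$, since otherwise it would be a strict equilibrium of $\bU$. In particular, $\varphi(\bx)=\kappa(x_1-p_1)$ on this edge.

\emph{Step 1: $\kappa\le0$.} Suppose that $\kappa>0$ and let $\eps=\eps_0/2$. Then $\bp$ is the only symmetric equilibrium of $\bU^\eps$, and in that game no strategy outside $J$ is a best-reply to $\bp$. Let $\Phi(\bx)$ be the Euclidean projection of $\bx+\bU^\eps\bx$ onto $S_N$. The fixed points of $\Phi$ are the symmetric equilibria of $\bU^\eps$.

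We use two properties of the fixed point index (Granas and Dugundji, 2003). If a continuous self-map of a simplex has a single fixed point, its index is $1$. If a neighborhood of an isolated fixed point is mapped into a face, the index may be computed for the restriction to this face.

We have $\Phi_s(\bx)=\max\{0,\,x_s+(\bU^\eps\bx)_s-\theta(\bx)\}$, where $\theta$ is continuous and $\theta(\bp)=\bp\cdot\bU^\eps\bp$. So $\Phi$ maps a neighborhood of $\bp$ into the edge. On the edge, near $\bp$, it sends $x_1$ to the point of $[0,1]$ closest to $x_1+\frac\kappa2(x_1-p_1)$. This map pushes points away from $p_1$. Its index at $p_1$ is $-1$ if $0<p_1<1$, and $0$ if $p_1\in\{0,1\}$. This contradicts the first property.

\emph{Step 2: $\bp$ is stable under (REP).} On the edge, $(\bx-\bp)\cdot\bU\bx=\kappa(x_1-p_1)^2\le0$. Hence $(\bx-\bp)\cdot\bU\bx\le C\nu$ on $S_N$, for some $C>0$. Near $\bp$, the strategies outside $J$ earn less than the mean payoff by at least some $\gamma>0$, so $\dot\nu\le-\gamma\nu$. The function
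\[
\sum_{s\in\supp\bp}p_s\ln\frac{p_s}{x_s}+\frac C\gamma\,\nu
\]
is therefore nonincreasing along solutions near $\bp$. It has a strict minimum at $\bp$, so $\bp$ is Lyapunov stable.

\emph{Step 3: $\bp$ is stable under (BR), if there are finitely many symmetric equilibria.} If $\kappa=0$, all points of the edge near $\bp$ are symmetric equilibria. So $\kappa<0$, and $\varphi(\be_1)\le0\le\varphi(\be_2)$. Near $\bp$, all pure best-replies are in $J$, so $\dot\nu=-\nu$. There, $\dot\varphi=\varphi(\be_1)-\varphi<0$ when $\varphi>0$, and $\dot\varphi=\varphi(\be_2)-\varphi>0$ when $\varphi<0$. Thus $|\varphi|+\nu$ is nonincreasing along all solutions near $\bp$. It vanishes only at $\bp$, so $\bp$ is Lyapunov stable.
\end{proof}

\section{Discussion}\label{sec:disc}

In the games of Theorem~\ref{thm:main}, almost every solution ends up on strategies that no correlated equilibrium uses. No time-average of such a solution can approach the set of correlated equilibria. This is as far as one can go for the replicator dynamics, in the following sense. Along an interior solution,
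\[
\frac1t\int_0^t\left[(\bU\bx)_s-\bx\cdot\bU\bx\right]=\frac1t\ln\frac{x_s(t)}{x_s(0)},
\]
and the right-hand side has a nonpositive upper limit. So every accumulation point of the time-average of $\bx\otimes\bx$ is a \emph{coarse} correlated equilibrium (see Hofbauer et al., 2009). The strategies used in coarse correlated equilibrium can thus never all be eliminated.

Some questions remain open. We do not know whether Proposition~\ref{prop:two} can hold with a unique correlated equilibrium. Proposition~\ref{prop:mon} covers imitation dynamics only, and its games depend on the dynamics through $p$ and $\eta$. It says nothing on the Brown--von Neumann--Nash dynamics, for instance. For (BR), Theorem~\ref{thm:five} leaves aside degenerate games with infinitely many symmetric equilibria. Finally, our games differ from those of Viossat (2012), and we do not settle his conjectures on the replicator dynamics in those particular games and their perturbations.

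\appendix

\section{Equilibrium uniqueness}\label{app:unique}

We use two published results. Among finite games of a given size, those with a unique correlated equilibrium form an open set (Viossat, 2008b). Among bimatrix games of a given size, those with a unique Nash equilibrium form an open set, on which the support of the equilibrium is locally constant (Jansen, 1981).

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By the first result and (\ref{eq:n}), it suffices to show that $\bU_0$ has only one correlated equilibrium. We combine the incentive constraints with suitable weights, a method that goes back to Hart and Schmeidler (1989), Nau and McCardle (1990) and Myerson (1997).

Let $\br_1,\br_2,\br_3$ be the rows of $\bR$, and let $\mathbf T$ be the matrix with rows $\mathbf t_i=\br_{i+1}-2\br_i$. It is antisymmetric:
\[
\mathbf T=56\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
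\]
Since $\br_1+\br_2+\br_3=0$, we also have $4(\br_{i+1}-\br_i)+(\br_{i-1}-\br_i)=3\mathbf t_i$. For $i\in A$ and $r\in I$, define
\[
\Delta(i,r)=4(u_{i+1,r}-u_{ir})+(u_{i-1,r}-u_{ir}),\qquad\Delta(i',r)=6(u_{i+1,r}-u_{i'r}),
\]
where $i\pm1\in A$. Let $\tau(s)$ be the type of $s$. Let $\rho_s=1$ for $s\in A$ and $\rho_s=2$ for $s\in B$. Then $u_{sr}=\rho_s\rho_rR_{\tau(s)\tau(r)}+2-\rho_s$, so that
\[
\Delta(s,r)=3\rho_s\rho_rT_{\tau(s)\tau(r)}+6(\rho_s-1).
\]
By antisymmetry, $\Delta(s,r)+\Delta(r,s)=6(\rho_s+\rho_r-2)$. This is zero on $A\times A$ and positive elsewhere.

Let $\sigma$ be a correlated equilibrium. The sum $\sum_{s,r}\sigma(s,r)[\Delta(s,r)+\Delta(r,s)]$ is a combination, with positive weights, of some of the left-hand sides in (\ref{eq:CE}). So it is nonpositive. It follows that $\sigma$ is supported on $A\times A$, and that all the constraints involved hold with equality.

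Thus, for each $i\in A$, the vector $\bv=(\sigma(i,j))_{j\in A}$ satisfies $\br_{i+1}\cdot\bv=\br_i\cdot\bv=\br_{i-1}\cdot\bv$. These three numbers sum to zero, so $\bR\bv=0$, and $\bv$ is a multiple of $\one$ by (\ref{eq:quad}). The same holds for $(\sigma(j,i))_{j\in A}$. Hence $\sigma$ is uniform on $A\times A$.
\end{proof}

\begin{proof}[Proof of the uniqueness assertion in Proposition~\ref{prop:two}]
By the second result, it suffices to show that $(\bn_0,\bn_0)$ is the only Nash equilibrium of $(\bU_1,\bU_1)$. Let $(\bx,\by)$ be one. By (\ref{eq:pay}), if $z_i(\bx)>0$ then $i$ maximizes $(\bR_1\bz(\by))_i$, and symmetrically.

Outside column $j$, row $j+1$ of $\bR_1$ is strictly smaller than row $j$. So $z_j(\by)=0$ implies $z_{j+1}(\bx)=0$, and symmetrically. Iterating, $z_j(\by)=0$ would imply $\bz(\by)=0$, which is absurd. Hence all coordinates of $\bz(\by)$, and likewise of $\bz(\bx)$, are positive.

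The vectors $\bR_1\bz(\bx)$ and $\bR_1\bz(\by)$ therefore have equal coordinates, and so they vanish. By (\ref{eq:pay}), strategies in $A$ earn $c$ and those in $B$ earn $0$, so $\bx,\by\in F$. The kernel of $\bR_1$ is $\R\one$, so $\bx=\by=\bn_0$.
\end{proof}

\section{The two-population replicator dynamics}\label{app:two}

We complete the proof of Proposition~\ref{prop:two}. Here $\bR_1$ and $c$ are given by (\ref{eq:game2}), and $\bU$, $\bU'$ are within $\delta$ of $\bU_1$ for the norm $\|\cdot\|$. We assume that $\delta\le c/40$; it will be reduced once more at the end.

Define $H(\bx)$ and $G_i(\bx)$ by (\ref{eq:HG}). Define also $\bv(\bx)\in E$, $M(\bx)\ge0$ and $q(\bx)$ by
\[
v_i=\ln x_i+H,\qquad M=\max_iv_i,\qquad q=-\bv\cdot\bR_1\bz=\sum_iz_i\big[2(v_i-v_{i+1})+(v_i-v_{i-1})\big].
\]
Then
\begin{equation}\label{eq:logs}
\ln x_{i'}=\ln x_i+v_i-G_i=2v_i-H-G_i .
\end{equation}
Since $\bv$ has zero sum, $\sum_i|v_i|\le4M$ and $|\bv|^2\le6M^2$.

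\begin{lem}\label{lm:q}
If $\bx$ is interior and $\max_iG_i\le\frac54\min_iG_i$, then $q\ge2M-9$.
\end{lem}
\begin{proof}
Let $a_i=M-v_i\ge0$, so that $a_1+a_2+a_3=3M$. The bracket in the definition of $q$ equals $-3a_i+2a_{i+1}+a_{i-1}\ge3M-4a_i$. Hence
\[
q\ge3M-4\sum_iz_ia_i .
\]
Let $G=\min_iG_i$ and choose $j$ with $v_j=M$. Then $a_i=\ln(x_j/x_i)\le-\ln x_i$. By (\ref{eq:logs}),
\[
2a_i=\ln(x_{j'}/x_{i'})+G_j-G_i\le-\ln x_{i'}+G/4 .
\]
As $-\sum_sx_s\ln x_s\le\ln6$, we get $\sum_iz_ia_i\le\ln6+\mu G/4$. Again by (\ref{eq:logs}), $G\le M-\ln x_{i'}$ for every $i$. Multiplying by $x_{i'}$ and summing gives $\mu G\le M+\ln6$. Altogether, $q\ge2M-5\ln6\ge2M-9$.
\end{proof}

Fix an interior solution of (\ref{eq:rep2}). As in Section~\ref{sec:REP}, (\ref{eq:key}) shows that the time derivatives of all $G_i(\bx)$ and $G_i(\by)$ lie in $[c-4\delta,c+4\delta]\subset[0.9c,1.1c]$. Since $1.1<\frac54\times0.9$, Lemma~\ref{lm:q} applies to both populations after some time $T$. Moreover,
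\[
\frac d{dt}\bv(\bx)=\bR_1\bz(\by)+P\bd\qquad\text{with }\max_i|d_i|\le\delta,
\]
and symmetrically. In particular, $M(\bx)$ and $M(\by)$ are $7$-Lipschitz functions of time. Let
\[
Q=-\bv(\bx)\cdot\bv(\by),\qquad\Sigma=M(\bx)+M(\by).
\]
For $t\ge T$,
\begin{equation}\label{eq:Qdot}
\dot Q\ge q(\bx)+q(\by)-4\delta\Sigma\ge\Sigma-18 .
\end{equation}
Also $|Q|\le6M(\bx)M(\by)\le\frac32\Sigma^2$. So if $t\ge T$ and $|Q|\ge2000$, then $\Sigma\ge36$ and
\begin{equation}\label{eq:Qbig}
\dot Q\ge\Sigma/2\ge\sqrt{|Q|/6}.
\end{equation}

\emph{Case 1: $Q(t_0)\ge2000$ for some $t_0\ge T$.} By (\ref{eq:Qbig}), $\liminf Q/t^2\ge1/24$. Since $Q\le6M(\bx)M(\by)$ and $\limsup M(\by)/t\le7$,
\[
\liminf\frac{M(\bx)}t\ge\frac1{1008}>1.1c .
\]
At each time, choose $j$ with $v_j(\bx)=M(\bx)$. By (\ref{eq:logs}), for all $i\in A$,
\[
x_i\le x_j\le e^{G_j(\bx)-M(\bx)}\to0 .
\]
The same holds for $\by$. So strategies $1$, $2$ and $3$ are eliminated in both populations.

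\emph{Case 2: $Q(t)<2000$ for all $t\ge T$.} By (\ref{eq:Qbig}), $|Q|\le2000$ for all large $t$. Integrating (\ref{eq:Qdot}) over $[t,t+1]$ then gives $\Sigma(t)-14-18\le4000$. By (\ref{eq:logs}), $x_{i'}$ and $y_{i'}$ tend to zero. Use $(\bv,\bw)=(\bv(\bx),\bv(\by))\in E\times E$ as coordinates on the relative interior of $F\times F$. The limit set $\Lambda$ is a compact invariant subset of the compact set $K=\{(\bv,\bw):\Sigma\le4032\}$, which does not depend on the game. We show that, for $\delta$ small enough, this case occurs only on a null set.

Consider first the unperturbed game. On $F\times F$ we have $\bz(\bx)=(x_1,x_2,x_3)$ and $\dot Q=q(\bx)+q(\by)$. By convexity of the exponential, $x_i(v_i-v_j)\ge x_i-x_j$, with equality only if $v_i=v_j$. Summing these inequalities shows that $q(\bx)>0$ for $\bv\ne0$. Next, $x_i=\frac13+\frac13v_i+O(|\bv|^2)$ and $\bv\cdot\bR_1\bv=-\frac92|\bv|^2$, so
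\[
\dot Q=\tfrac32\big(|\bv|^2+|\bw|^2\big)+O\big(|\bv|^3+|\bw|^3\big).
\]
The origin is a rest point, with linearization $(\bv,\bw)\mapsto\frac13(\bR_1\bw,\bR_1\bv)$. Two of its eigenvalues have real part $3/2$ and two have real part $-3/2$. The six eigenvalues transverse to $F\times F$ equal $-c$.

For small $\delta$, the implicit function theorem gives a rest point $(\bv^*,\bw^*)$ near the origin. It is hyperbolic in $S_6\times S_6$, with two unstable directions. Let $Q^*=-(\bv-\bv^*)\cdot(\bw-\bw^*)$. Its derivative $\dot Q^*$ along the flow on $F\times F$ is a smooth function of the state and the payoffs. It vanishes at $(\bv^*,\bw^*)$, together with its gradient in the state.

By continuity, for small $\delta$, the Hessian of $\dot Q^*$ is positive definite on a fixed ball around the origin, and $\dot Q^*>0$ on the rest of $K$. Thus $\dot Q^*>0$ on $K\setminus\{(\bv^*,\bw^*)\}$. By invariance, $\dot Q^*=0$ wherever $Q^*$ attains its maximum or its minimum over $\Lambda$. Both are therefore attained at the rest point, and $Q^*$ is constant on $\Lambda$. Hence $\dot Q^*=0$ on $\Lambda$, and $\Lambda=\{(\bv^*,\bw^*)\}$.

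In Case 2, the solution thus lies on a stable manifold of codimension two. As in Proposition~\ref{prop:REP}, the corresponding initial conditions form a null set. \qed

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aumann, R.J. (1974). Subjectivity and correlation in randomized strategies. \emph{J. Math. Econ.} 1, 67--96.
\item Biggar, O. and C. Papadimitriou (2026). Computing stable limit cycles of learning in games. arXiv:2602.11315.
\item Cressman, R. (1997). Local stability of smooth selection dynamics for normal form games. \emph{Math. Soc. Sci.} 34, 1--19.
\item Dekel, E. and S. Scotchmer (1992). On the evolution of optimizing behavior. \emph{J. Econ. Theory} 57, 392--406.
\item Gaunersdorfer, A. and J. Hofbauer (1995). Fictitious play, Shapley polygons, and the replicator equation. \emph{Games Econ. Behav.} 11, 279--303.
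\item Gilboa, I. and A. Matsui (1991). Social stability and equilibrium. \emph{Econometrica} 59, 859--867.
\item Granas, A. and J. Dugundji (2003). \emph{Fixed Point Theory}. Springer.
\item Hart, S. (2005). Adaptive heuristics. \emph{Econometrica} 73, 1401--1430.
\item Hart, S. and D. Schmeidler (1989). Existence of correlated equilibria. \emph{Math. Oper. Res.} 14, 18--25.
\item Hofbauer, J. (1995). Stability for the best response dynamics. Preprint, University of Vienna.
\item Hofbauer, J. and K. Sigmund (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.
\item Hofbauer, J., S. Sorin and Y. Viossat (2009). Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.} 34, 263--269.
\item Jansen, M.J.M. (1981). Regularity and stability of equilibrium points of bimatrix games. \emph{Math. Oper. Res.} 6, 530--550.
\item Myerson, R.B. (1997). Dual reduction and elementary games. \emph{Games Econ. Behav.} 21, 183--202.
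\item Nau, R.F. and K.F. McCardle (1990). Coherent behavior in noncooperative games. \emph{J. Econ. Theory} 50, 424--444.
\item Norde, H. (1999). Bimatrix games have quasi-strict equilibria. \emph{Math. Program.} 85, 35--49.
\item Shapley, L.S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}, Princeton University Press, 1--28.
\item Taylor, P.D. and L.B. Jonker (1978). Evolutionarily stable strategies and game dynamics. \emph{Math. Biosci.} 40, 145--156.
\item Viossat, Y. (2007). The replicator dynamics does not lead to correlated equilibria. \emph{Games Econ. Behav.} 59, 397--407.
\item Viossat, Y. (2008a). Evolutionary dynamics may eliminate all strategies used in correlated equilibrium. \emph{Math. Soc. Sci.} 56, 27--43.
\item Viossat, Y. (2008b). Is having a unique equilibrium robust? \emph{J. Math. Econ.} 44, 1152--1160.
\item Viossat, Y. (2012). Game dynamics and Nash equilibria. arXiv:1211.5329.
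\item Zeeman, E.C. (1980). Population dynamics from game theory. In \emph{Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, Springer, 471--497.
\end{list}
\end{small}

\end{document}
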